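# Liouville foliations of billiard books and a counterexample to Fomenko's billiard conjecture

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The top of S. V. Kovalevskaya has long been a test for topological methods in mechanics. A. V. Bolsinov, P. Richter and A. T. Fomenko [3] found that it has ten Liouville foliations $A,\dots,J$ on its isoenergy surfaces. V. A. Kibkalo [1] found $27$ classes $L_1,\dots,L_{27}$ for its analogue on $so(4)$, and observed that four of them also occur in plane billiards bounded by confocal conics.

Such comparisons rest on the theory of A. T. Fomenko and his school [2]. An integrable system with two degrees of freedom is *nondegenerate* on a closed nonsingular isoenergy surface $Q^3$ if its additional integral is a Bott function there, with circles as critical submanifolds. The components of the levels of the integral form the *Liouville foliation*. A *Liouville equivalence* is a homeomorphism that preserves the leaves and the orientations of the critical circles. The equivalence class is encoded by the marked molecule, or Fomenko–Zieschang invariant. The vertices of this graph are the bifurcations (atoms), and its edges are the families of tori.

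**Theorem 1.1** (A. T. Fomenko, H. Zieschang, A. V. Brailov; see [2, Ch. 4]). *A closed orientable $3$-manifold is an isoenergy surface of a nondegenerate integrable system if and only if it is a graph manifold. This class contains the Seifert manifolds and is closed under connected sums.*

V. V. Vedyushkina introduced *billiard books* [7], which are complexes glued from billiard tables, with permutations telling the ball which sheet to take next. A. T. Fomenko then conjectured that integrable billiards are universal [4] (see also [5, 6]). According to the conjecture, they realize

- **(A)** every atom;
- **(B)** every molecule without marks;
- **(C)** every marked molecule, that is, every Liouville foliation;
- **(D)** every isoenergy surface of a nondegenerate system, that is, every graph manifold.

Parts A and B were proved by V. V. Vedyushkina and I. S. Kharcheva [7, 8]. Towards C and D, arbitrary values of the individual marks have been realized (see [5]), as have connected sums of lens spaces and copies of $S^1\times S^2$ [9]. The closest negative result is due to V. V. Vedyushkina and A. T. Fomenko [10], who found a foliation of $S^1\times S^2$ that confocal books do not realize. That foliation does appear once a magnetic field is allowed (see [6]). As far as we know, no manifold had been excluded, even for confocal books.

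We show that parts C and D fail, and that potentials, magnetic fields, curvature and slipping do not repair them.

**Theorem 1.2.** *Every connected nonsingular isoenergy surface of a billiard book (Definition 2.1) is homeomorphic to a strongly symplectically fillable contact manifold. The Riemannian metric, the smooth potential and the magnetic field are arbitrary, slipping is allowed, and integrability is not assumed.*

Let $P$ be the Poincaré homology sphere $\Sigma(2,3,5)$, and let $-P$ be the same manifold with the opposite orientation.

**Corollary 1.1.** *For every graph manifold $Y$, the manifold $P\,\#\,(-P)\,\#\,Y$ is an isoenergy surface of a nondegenerate integrable system, but of no billiard book. Hence parts C and D of Fomenko's conjecture are false for the whole class of billiards in Theorem 1.2.*

For the principal class in the conjecture, confocal books without external forces, we determine exactly what is realized.

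**Theorem 1.3.** *Up to Liouville equivalence, the foliations of confocal books are precisely the models of types I and II of Definition 3.2.*

A model of type I is a manifold $\partial(\Sigma_1\times\Sigma_2)/G$ foliated by the levels of $f_1-f_2$. Here $G$ is a finite group acting on two compact surfaces $\Sigma_i$, and $f_i\ge0$ is an invariant function that vanishes on $\partial\Sigma_i$ and has no interior minima. A model of type II is a cyclic cover of such a manifold, branched along an explicit link.

The classification gives irreducible counterexamples for confocal books, and also a counterexample from mechanics.

**Theorem 1.4.** *No confocal book realizes*

1. *a molecule in which some path, monotone for the integral, contains three edges that join saddle atoms and have finite marks $r$;*
2. *a manifold with Sol geometry, for example a torus bundle with Anosov monodromy;*
3. *the foliation $L_4$ of* [1]*, which is the foliation $D$ of the classical Kovalevskaya top and the foliation $F$ of the Sokolov case.*

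The proofs have two independent parts.

1. We smooth the phase space of a book outside finitely many points and make the energy level convex (Assertion 3.1). The correction of the Liouville form adapts the standard one for natural Hamiltonians [19]. Fillability is the essential point, since H. Geiges, J. Hedicke and M. Sağlam [12] showed that integrable Reeb flows realize all topologically stable Liouville foliations.
2. We show that a confocal book is a quotient of a product of two graphs (Assertion 3.2). This is a global counterpart of N. T. Zung's decomposition of singularities into almost direct products [17]. Commuting permutations were used in that local setting by A. A. Oshemkov [18].

## 2. Statement of the problem

### 2.1. Billiard books

Let $\Omega$ be a compact Riemannian surface with corners. Its components are called *sheets*. Finitely many *vertices* divide $\partial\Omega$ into smooth *edges*. The angle at each vertex is $\pi/m$ for an integer $m\ge1$, and the boundary is smooth at the vertices with $m=1$.

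Let $E$ be the disjoint union of the closed edges. Let $j$ be the involution of the set of their ends that exchanges the two ends meeting at a vertex.

**Definition 2.1.** A *billiard book* is a surface $\Omega$ with an isometry $\sigma\colon E\to E$ such that

- (B1) a power of $\sigma$ that maps an edge to itself is the identity on it;
- (B2) $\sigma$ preserves the angles, and $(\sigma j)^m=(j\sigma)^m$ on the ends with angle $\pi/m$.

For $m=2$, condition (B2) is the usual requirement that the permutations at a corner commute.

Write a vector at $q\in E$ as $(v_t,v_n)$, where $v_n$ is the component along the inward normal. The *phase space* $M$ is the quotient of $T\Omega$ by the equivalence relation generated by
$$(q;\,v_t,-v_n)\sim(\sigma q;\,d\sigma\,v_t,\,v_n),\qquad v_n\ge0. \tag{2.1}$$
For plane sheets on the same side of a common arc this is a reflection. For sheets on opposite sides it is a straight passage.

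A *potential* is a smooth function $V$ on $\Omega$ with $V\circ\sigma=V$ on $E$. The isoenergy surface is
$$Q_h=\{|v|^2/2+V=h\}\subset M .$$
It is *nonsingular* if $h$ is a regular value of $V$ and of $V|_E$ and is not attained at a vertex. A magnetic field does not change $Q_h$. For confocal books, I. S. Kharcheva [11] proved that $Q_h$ is a manifold.

**Remark 2.1.** The definition includes elementary and topological billiards, confocal and circular books, and their analogues on quadrics. It includes slipping through a rational multiple of $\pi$, for which $\sigma$ moves the points of a boundary curve along that curve. We do not consider tables in the Minkowski plane, whose energy levels are not compact, or tables with angles $3\pi/2$, whose regular leaves need not be tori.

### 2.2. Confocal books

A connected book is *confocal* if its sheets are plane domains bounded by conics with foci $(\pm1,0)$, including the two axes, and all its corners are right angles. We require $V=0$ and no magnetic field. On each edge, $\sigma$ must be the restriction of the identity of the plane or of a symmetry of the confocal family.

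We write $Q$ for the manifold of unit vectors. It is foliated by the levels of the integral
$$K=(xv_y-yv_x)^2-v_y^2,$$
which is the product of the angular momenta about the two foci.

Introduce elliptic coordinates on the first quadrant by $x+iy=\cosh(u_1+iu_2)$, where $u_1\ge0$ and $0\le u_2\le\pi/2$. The focus is the point $(0,0)$. Let $p_1,p_2$ be the conjugate momenta, and put
$$U_1=\sinh^2u_1,\qquad U_2=\sin^2u_2,\qquad f_i=U_i-p_i^2 .$$
The metric is $(U_1+U_2)(du_1^2+du_2^2)$, and on $Q$ we have
$$f_1+f_2=0,\qquad K=f_1=-f_2. \tag{2.2}$$

### 2.3. Results from contact topology

A closed contact $3$-manifold is *strongly fillable* if it bounds a compact symplectic manifold $(W,\omega)$ with the following property. Near the boundary $\omega=d\lambda$, the form $\lambda$ defines the contact structure, and the Liouville field dual to $\lambda$ points outwards.

**Theorem 2.1.**

1. (Ya. Eliashberg, M. Gromov; see [16].) *A strongly fillable contact structure is tight.*
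2. (V. Colin [14].) *If an oriented connected sum has a positive tight contact structure, then so does each summand.*
3. (J. Etnyre, K. Honda [13].) *The manifold $-P$ has no positive tight contact structure.*
4. (K. Niederkrüger, F. Pasquotto [15].) *A closed contact manifold with a periodic Reeb flow is strongly fillable.*

## 3. Main results

### 3.1. The symplectic filling

**Assertion 3.1.** *Let $Q$ be a component of a nonsingular isoenergy surface of a book. There is a compact symplectic $4$-manifold $(W,d\lambda)$ with boundary $\partial_+W\sqcup\partial_-W$ such that*

1. *the Liouville field points outwards along $\partial_+W$ and inwards along $\partial_-W$;*
2. *$\partial_+W$ is homeomorphic to $Q$;*
3. *the Reeb flow of $\lambda$ on $\partial_-W$ is periodic.*

*Proof of Theorem 1.2 and Corollary 1.1.* By Theorem 2.1(4), each component of $\partial_-W$ has a strong filling. Scale these fillings down, extend them by pieces of the symplectization, and glue them to $W$. The result is a strong filling of $\partial_+W$.

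The manifold $P$ is Seifert, so Theorem 1.1 applies to $P\#(-P)\#Y$. Homeomorphic $3$-manifolds are diffeomorphic. If this sum came from a book, it would therefore carry a tight contact structure, positive for one of its two orientations. With either orientation it has $-P$ as a summand, which contradicts Theorem 2.1(2, 3). ∎

### 3.2. The models

**Definition 3.1.** A function $f$ on a connected oriented open surface $S$ is *admissible* if it is proper, is bounded above, and has finitely many critical points, each of one of two kinds:

- a nondegenerate maximum with positive value;
- a saddle $c+\operatorname{Re}w^l$ of multiplicity $l\ge2$, with $c\ge0$.

The level curves of $f$ are oriented as boundaries of the sets $\{f\ge c\}$.

Take two admissible functions $f_i\colon S_i\to\mathbb R$ and a finite group $G$ that acts faithfully on each $S_i$, preserving the orientation and the function. These data are considered up to equivariant homeomorphism. Put
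$$N=\{f_1+f_2=0\}\subset S_1\times S_2,\qquad K=f_1=-f_2 .$$
We consider two types of data.

*Type I: zero is a regular value of both functions.* Put $\Sigma_i=\{f_i\ge0\}$. There are no critical values $\le0$, so $\Sigma_i$ is connected and
$$N=(\Sigma_1\times\partial\Sigma_2)\cup(\partial\Sigma_1\times\Sigma_2)=\partial(\Sigma_1\times\Sigma_2).$$
A point of $S_i$ with nontrivial stabilizer is critical, so $G$ acts freely on $N$.

*Type II: both functions have saddles on the zero level.* Here we require all these saddles to have the same multiplicity $k$ and to be fixed by one central element $\iota\in G$ of order $k$. Near them, $\iota$ must be the rotation through $2\pi/k$ on $S_1$ and through $-2\pi/k$ on $S_2$.

For data of type II, the quotients $S_i'=S_i/\langle\iota\rangle$ and $G'=G/\langle\iota\rangle$ are data of type I. Primes will refer to these data. The transformation $\tau=(\iota,1)$ defines a $k$-fold cyclic branched cover
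$$N/G\to N'/G'. \tag{3.1}$$
Its branch set consists of circles $\{v\}\times C$ and $C\times\{v\}$, where $v$ is a branch point of $S_i\to S_i'$ and $C$ is a level circle. For $K\ne0$ these circles are disjoint. In the tori $K=0$ they form a grid.

Near a crossing of the grid, choose positively oriented complex coordinates $w_i$ on $S_i'$ with $f_i=\operatorname{Re}w_i$. On $N'$ we have $w_1=K+it_1$ and $w_2=-K+it_2$. The cover (3.1) is $z^k=w_1w_2$. Replace it by
$$z^k=w_1w_2-\beta, \tag{3.2}$$
where $\beta\ge0$ is a radial nonincreasing bump function with small support, positive at the crossing. The branch set $\{K=0,\ t_1t_2=0\}$ becomes $\{K=0,\ t_1t_2=-\beta\}$. Thus the crossing is smoothed inside its leaf, in accordance with the orientations.

**Definition 3.2.** The *model of type I* is $N/G$. The *model of type II* is the manifold obtained from $N/G$ by the replacement (3.2) at every crossing. Both are foliated by the components of the levels of $K$. Their critical circles are oriented by the level curves of $f_1$ and $f_2$.

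A model has only Bott atoms exactly when $f_1$ and $f_2$ are Morse functions. In type II this forces $k=2$.

### 3.3. Decomposition of a confocal book

A *height graph* is a finite connected graph $\Gamma$ with at least one edge, a cyclic order $\sigma$ on the half-edges at each vertex, and a continuous function $U\ge0$ that is strictly monotone on each edge.

Such a graph is a one-dimensional book. Its phase surface $S(\Gamma)$ is glued from the strips $(\text{edge})\times\mathbb R$, with coordinates $(u,p)$, by the rule (2.1). It carries the orientation $dp\wedge du$ and the function $f=U-p^2$.

Let $\Gamma_1,\Gamma_2$ be height graphs with $U_2\le1$. The heights determine elliptic coordinates $u_i$ on the edges. So each product of two edges is a coordinate rectangle in the first quadrant, and the cyclic orders $\sigma_1,\sigma_2$ give permutations on the sides of these rectangles.

**Assertion 3.2.** *After subdivision of its sheets and reflection into the first quadrant, every confocal book has the form $(\Gamma_1\times\Gamma_2)/G$. Here $G$ is a finite group acting on both height graphs, freely on their half-edges, and the following condition holds.*

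(F) *If both graphs have vertices of height zero, then some central element $\iota\in G$ acts on the half-edges at all these vertices as $\sigma_1$ in $\Gamma_1$ and as $\sigma_2^{-1}$ in $\Gamma_2$.*

*Conversely, all such data define a confocal book.*

**Assertion 3.3.** *The function $f$ on $S(\Gamma)$ is admissible. Conversely, every admissible function with a finite group of orientation-preserving symmetries is equivariantly homeomorphic to one of this form.*

**Assertion 3.4.** *The foliation of the book $(\Gamma_1\times\Gamma_2)/G$ is Liouville equivalent to the model built from $S(\Gamma_1)$, $S(\Gamma_2)$ and $G$. If the book contains no focus, one first adds suitable opposite constants to $f_1$ and $f_2$. The model is of type II if the book contains a focus and $\iota\ne1$, and of type I otherwise.*

*Proof of Theorem 1.3.* By Assertions 3.2 and 3.4, every confocal book gives a model.

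Conversely, take a model and multiply both functions by one small constant, so that $f_2\le1$. Represent them by height graphs using Assertion 3.3. In the graphs constructed in its proof, the vertices of height zero are exactly the saddles on the zero level. So (F) is vacuous for type I, and for type II it holds for $\iota$ or $\iota^{-1}$. The group acts freely on half-edges, since an automorphism of a connected height graph that fixes a half-edge is trivial. Assertions 3.2 and 3.4 now give the required book. ∎

**Remark 3.1.** Take copies of a quarter of an ellipse indexed by $\mathbb Z_a\times\mathbb Z_b\times\mathbb Z_k$. Assign the three generators to the elliptic arc, the minor axis and the major axis, respectively. The graphs $\Gamma_i/\langle\iota\rangle$ are stars, so $N'=S^3$. By Assertion 3.4, $Q$ is the $k$-fold cyclic cover of $S^3$ branched along the torus link of type $(a,b)$. This is the Brieskorn manifold $\Sigma(a,b,k)$ [20]. In particular, $P$ itself is realized by a book with $30$ sheets.

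## 4. Proofs of the assertions

### 4.1. Proof of Assertion 3.1

**1. Choice of the metric.** The surface $Q_h$ is obtained from the unit circle bundle over $R=\{V\le h\}$ by collapsing the circles over the curve $\{V=h\}$ and making the identifications (2.1).

Choose a new metric that is flat near $\partial\Omega$ and keeps the arc length on the edges and the angles at the vertices. We require the edges to be straight, and the curve $\{V=h\}$ to be straight and orthogonal to the boundary near its ends. To obtain such a metric, choose Euclidean coordinates near the vertices and near those ends, and join them by collars of the edges.

The positive self-adjoint isometry between the two metrics on $T\Omega$ turns every vector through less than $\pi/2$. Correct it near $\partial\Omega$ by a continuous field of rotations so that it fixes the unit tangents of the edges. The two requirements at a vertex agree, because the angle is unchanged. The corrected map respects (2.1), so the topological type of $Q_h$ is unchanged. From now on we use the new metric and identify vectors with covectors.

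Near an edge, let $x$ be the distance to the edge and $s$ the arc length along it. Let $V_0$ be the signed distance to $\{V=h\}$, smoothly cut off to be locally constant outside a thin neighbourhood of this curve. Then $R=\{V_0\le0\}$ and zero is a regular value of $V_0$. The function $V_0$ is constant near each vertex, and near the edges it is a $\sigma$-invariant function of $s$.

If $\psi$ is $C^1$-small and $\sigma$-invariant, an isotopy along the gradient lines of $V_0$ takes $R$ to $\{V_0+\psi\le0\}$ and commutes with $\sigma$. Hence $Q_h$ is homeomorphic to the zero level of
$$H=|p|^2/2+V_0+\psi .$$

**2. Charts on the phase space.** Let $M^\circ$ be $M$ without the zero vectors at the vertices. Let $\Pi_n$ be the union of $n$ half-planes $\{x\ge0,\ p_x\in\mathbb R\}$ glued cyclically by (2.1). We claim that every point of $M^\circ$ has a neighbourhood that unfolds onto an open subset of $T^*\mathbb R^2$ or of $T^*\mathbb R\times\Pi_n$.

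Over an interior point of an edge this is immediate. Transverse vectors give the first chart. Tangent vectors give the second, by (B1), with $n$ the length of the cycle of $\sigma$.

Now consider a nonzero vector at a vertex with angle $\pi/m$. Divide the plane by $m$ lines into $2m$ equal sectors and place the corner on one of them. The vector becomes some $v\in\mathbb R^2$. When $v$ points out of a sector across a side, place the corner given by $\sigma$ on the next sector. When it points in, use $\sigma^{-1}$. Then (2.1) becomes the identity on vectors.

Suppose $v$ lies on none of the lines. Let $e,je$ be the ends of the corner in the sector containing $-v$. There are two routes, of $m$ steps each, to the sector containing $v$. They assign the ends $(j\sigma)^me$ and $(\sigma j)^me$ to the same side of that sector. These ends agree by (B2), so the $2m$ pieces form a chart of the first kind.

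Suppose $v$ lies on one of the lines. The $m$ sectors on one side of this line form a half-plane. Its boundary rays are ends $e$ and $\Delta e$, where $\Delta=(j\sigma)^{m-1}j$. Condition (B2) says that $\sigma\Delta=\Delta\sigma$. So $\sigma$ glues these half-planes cyclically along their whole boundary lines, and we get a chart of the second kind. This proves the claim.

On $\Pi_n$ write $x+ip_x=re^{i\theta}$, continuing $\theta$ across the glued rays so that $\theta\in\mathbb R/n\pi\mathbb Z$. Take $w=\sqrt{n/2}\;re^{2i\theta/n}$ as a smooth coordinate. Then
$$x^2+p_x^2=\tfrac2n|w|^2,\qquad p_x\,dx-x\,dp_x=-|w|^2\,d\arg w . \tag{4.1}$$
Both expressions are smooth, and the differential of the second is an area form. Thus $M^\circ$ is a smooth manifold with symplectic form $dp\wedge dq$.

**3. Choice of $\psi$.** We construct an arbitrarily $C^1$-small function $\psi\ge0$ with three properties:

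- $\psi=|q|^2/2$ near each vertex, in Euclidean coordinates centred there;
- $\psi=x^2/2+b(s)$ near each interior point of an edge, with $b$ invariant under $\sigma$;
- $\operatorname{Hess}\psi\le1$ everywhere.

Let $0<\eta\ll\delta\ll1$. Take a smooth even convex function $\chi$ equal to $|t|$ for $|t|\ge\eta$, and consider the regularized minimum
$$\mu(a,b)=\tfrac12\bigl(a+b-\chi(a-b)\bigr).$$
It is concave, and its partial derivatives are nonnegative with sum $1$. So it preserves the inequality $\operatorname{Hess}\le1$. Also $\mu(a+t,b+t)=\mu(a,b)+t$.

Let $\rho$ be the distance to the set of vertices and $x$ the distance to $\partial\Omega$. Put
$$\psi=\mu\bigl(\rho^2/2,\ \delta+\mu(x^2/2,\,2\eta)\bigr).$$
This expression depends on $\rho$ only where $\rho^2\le2\delta+6\eta$, and on $x$ only where $x^2\le6\eta$. Both sets lie in the flat region.

In the second set, $x$ can fail to be smooth only within $O(\sqrt\eta)$ of a vertex, and there $\psi=\rho^2/2$. Hence $\psi$ is smooth, $\operatorname{Hess}\psi\le1$ and $\|\psi\|_{C^1}=O(\sqrt\delta)$. Close to an edge, with $s$ measured from its nearer end, we get $\psi=x^2/2+\mu(s^2/2,\delta)$. So all three properties hold.

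**4. Convexity of the energy level.** Fix $\varepsilon>0$ with $\varepsilon\operatorname{Hess}V_0\le1/4$, and put
$$\zeta=\tfrac12\nabla\psi+\varepsilon\nabla V_0,\qquad \lambda=p\,dq-d\langle p,\zeta\rangle .$$
Near an edge, $H$ is $(x^2+p_x^2)/2$ plus a function of $(s,p_s)$. Likewise, $\lambda$ is $(p_x\,dx-x\,dp_x)/2$ plus a form in $(s,p_s)$. Near a vertex,
$$H=\tfrac12(|p|^2+|q|^2)+\text{const},\qquad\lambda=\tfrac12(p\,dq-q\,dp). \tag{4.2}$$
These expressions are invariant under the reflections used in step 2. Together with (4.1), this shows that $H$ and $\lambda$ are smooth on $M^\circ$.

The derivative of $H$ along the Liouville field equals $\lambda(X_H)$, where $X_H$ is the Hamiltonian field. The equations of motion give
$$\lambda(X_H)=|p|^2-\langle\nabla_p\zeta,p\rangle+\langle\nabla V_0+\nabla\psi,\zeta\rangle\ \ge\ \tfrac14|p|^2+\varepsilon|\nabla V_0|^2-O(\sqrt\delta).$$
On $H=0$ we have $|p|^2=2|V_0+\psi|$, and therefore
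$$\lambda(X_H)\ge\tfrac12|V_0|+\varepsilon|\nabla V_0|^2-O(\sqrt\delta).$$
The sum of the first two terms has a positive minimum on $\Omega$, independent of $\delta$. So for small $\delta$ the Liouville field points out of $\{H\le0\}$.

**5. The vertices.** For each vertex in $R$, remove from $\{H\le0\}$ the set $|p|^2+|q|^2<r^2$, with $r$ small. What remains is a compact submanifold of $M^\circ$.

The sets $\{H\le0\}$ and $\{H=0\}$ project onto the same subset of $\Omega/\sigma$ with connected fibres, so their components correspond. Let $W$ be the part of our submanifold that corresponds to $Q$, and let $\partial_-W$ be its new boundary.

By (4.2), $\lambda(X_H)=r^2/2$ on $\partial_-W$. Hence the Liouville field points into $W$ there, and the Reeb field is a constant multiple of $X_H$.

Fold all corners with angle $\pi/m$ onto one sector. This maps the corresponding part of $\partial_-W$ to the quotient of the sphere $|p|^2+|q|^2=r^2$ by the finite group generated by the reflections in the sides and the bisector of the sector. The fibres of this map have bounded cardinality. It takes the flow of $X_H$ to the oscillator flow, which has period $2\pi$. So the time-$2\pi$ map permutes each fibre, and some power of it is the identity.

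Assertion 3.1 is proved.

### 4.2. Proof of Assertion 3.2

**1. Subdivision.** Cut all sheets along both axes and along every conic that contains an edge. Glue the cuts back by transpositions, and reflect each piece into the first quadrant. This changes neither $Q$ nor $K$. Each piece, or *cell*, is a rectangle in the coordinates $(u_1,u_2)$.

A *flag* is a cell together with one of its four coordinate corners. Define four permutations of the set $\Phi$ of flags. The permutation $s_i$ moves the corner to the other end of the $u_i$-interval of the same cell. The permutation $\sigma_i$ applies $\sigma$ to the side $u_i=\text{const}$ through the corner.

The permutations $s_1$ and $s_2$ commute. Since $\sigma$ moves whole sides, $\sigma_1$ commutes with $s_2$, and $\sigma_2$ commutes with $s_1$.

The permutations $\sigma_1$ and $\sigma_2$ also commute. At the old corners this is (B2). At the new right angles it holds because all sheets were cut along the same curves. At a focus the two sides are parts of one straight edge or cut, so
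$$\sigma_1=\sigma_2\quad\text{on the flags at a focus.} \tag{4.3}$$

Thus the groups $A_i=\langle s_i,\sigma_i\rangle$ commute with each other. Since the book is connected, $A_1\times A_2$ is transitive on $\Phi$.

**2. The two graphs.** Fix a flag $\varphi$ and put $\Phi_i=A_i\varphi$. Let $\Gamma_i$ be the graph whose half-edges are the elements of $\Phi_i$, whose edges are the orbits of $s_i$, and whose vertices are the cycles of $\sigma_i$. With the function $U_i$, it is a height graph. The map
$$\pi\colon\Phi_1\times\Phi_2\to\Phi,\qquad\pi(a_1\varphi,a_2\varphi)=a_1a_2\varphi,$$
is well defined because the groups commute. It is surjective and $(A_1\times A_2)$-equivariant.

**3. The group.** Let $G$ consist of the pairs $(g_1,g_2)$ such that $g_i$ is a bijection of $\Phi_i$ commuting with $A_i$ and $\pi\circ(g_1\times g_2)=\pi$. The coordinate $u_i$ of $\pi(\varphi_1,\varphi_2)$ is that of $\varphi_i$, so $G$ preserves heights.

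If $g_1$ fixes a flag, then $g_1=1$ by transitivity of $A_1$. Since $\pi(\varphi,\cdot)$ is injective, also $g_2=1$. Hence $G$ acts freely on $\Phi_1$, and likewise on $\Phi_2$.

Suppose $a_1a_2\varphi=\varphi$. Then $g_1=a_2^{-1}|_{\Phi_1}$ and $g_2=a_1^{-1}|_{\Phi_2}$ are bijections of $\Phi_1$ and $\Phi_2$, with $g_i(b_i\varphi)=b_ia_i\varphi$ for $b_i\in A_i$. This pair belongs to $G$ and takes $(\varphi,\varphi)$ to $(a_1\varphi,a_2\varphi)$.

So $G$ is transitive on one fibre of $\pi$, and by equivariance on all of them. Therefore $\Phi=(\Phi_1\times\Phi_2)/G$, and the book is $(\Gamma_1\times\Gamma_2)/G$.

**4. The foci.** Let $\varphi_1\in\Phi_1$ and $\varphi_2\in\Phi_2$ be half-edges at vertices of height zero. By (4.3), $\pi(\sigma_1\varphi_1,\sigma_2^{-1}\varphi_2)=\pi(\varphi_1,\varphi_2)$. So there is $\iota\in G$ with
$$\iota\varphi_1=\sigma_1\varphi_1,\qquad\iota\varphi_2=\sigma_2^{-1}\varphi_2 .$$
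By freeness, either equation alone determines $\iota$. Hence $\iota$ depends on neither $\varphi_1$ nor $\varphi_2$. For $g\in G$ we have $\iota g\varphi_1=\sigma_1g\varphi_1=g\iota\varphi_1$, so $\iota$ is central. This is (F).

**5. The converse.** Given the data, take one coordinate rectangle for each $G$-orbit of pairs of edges, and glue the sides by $\sigma_1$ and $\sigma_2$. The gluing covers the identity of the plane, which gives (B1). At right angles, (B2) holds because $\sigma_1$ and $\sigma_2$ act on different factors. At a focus the angle is $\pi$, and (B2) is (4.3), which follows from (F).

Assertion 3.2 is proved.

### 4.3. Proof of Assertion 3.3

**1. From a graph to a function.** Cut $S(\Gamma)$ along $\Gamma=\{p=0\}$. We get one half-open annulus for each boundary walk $\gamma$ of the ribbon graph $\Gamma$. The position $t$ on $\gamma$ and the value $y=f$ identify this annulus with the region
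$$\{(t,y):\ y\le U(\gamma(t))\}. \tag{4.4}$$
So $f$ is proper, bounded above, and regular away from the vertices.

Suppose that $l$ edges ascend from a vertex $v$. If $l=0$, then $v$ is a maximum of positive height. Otherwise each ascending edge contributes two arcs of the level curve through $v$, and the descending edges contribute none. Then $f$ has the form $U(v)+\operatorname{Re}w^l$ in a topological chart, and is regular if $l=1$.

The surface is thus assembled from standard neighbourhoods of the singular levels and from cylinders. This gives it an invariant smooth structure in which $f$ is admissible.

**2. From a function to a graph.** Let $f$ be admissible and $G$-invariant. If it has no saddles, then $S$ is a plane with one maximum and $G$ is cyclic. In this case take a star with $|G|$ edges descending from the maximum to a positive height.

Otherwise choose an invariant metric that is Euclidean in normal coordinates at the critical points. Let $\Gamma$ be the union of the critical points and the ascending separatrices, with $U=f|_\Gamma$ and the cyclic orders given by the orientation. It is the nested intersection of the images of $\{f\ge-1\}$ under the gradient flow, so it is connected.

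The separatrices that descend to $-\infty$ cut $S\setminus\Gamma$ into strips. Each strip consists of trajectories going to one maximum. It is bounded by two broken trajectories along which $f$ increases, and it is filled by level arcs joining them.

The same strips are obtained by cutting the regions (4.4) vertically below the local minima of $U\circ\gamma$. In both surfaces the same pairs of sides are glued, and the gluing preserves $f$. This gives a homeomorphism $S\to S(\Gamma)$ that preserves the functions.

An element of $G$ that preserves a strip fixes the ends of its level arcs, and so is trivial. Hence $G$ permutes the strips freely, and the homeomorphism can be chosen equivariant.

Assertion 3.3 is proved.

### 4.4. Proof of Assertion 3.4

By (2.2), the elliptic coordinates and their momenta define a continuous map $c\colon Q\to N/G$. It respects the gluing, because crossing a side $u_1=\text{const}$ applies (2.1) in $S(\Gamma_1)$ and keeps $(u_2,p_2)$, and similarly for the other sides. It preserves $K$ and the direction of motion. It sends all vectors at a given focus of the book to one point and is a homeomorphism elsewhere.

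**1. Books without foci.** Here $c$ is a homeomorphism, and one of the heights, say $U_2$, is positive everywhere. Replacing $f_1,f_2$ by $f_1+\varepsilon,f_2-\varepsilon$ with small $\varepsilon>0$ gives data of type I with the same $N$.

**2. Books with foci and $\iota=1$.** The vertices of height zero have valency one. They are therefore regular points, and the data are of type I. Near a focus the book is a half-plane with an ordinary wall. So $Q$ is locally the unit tangent bundle of the plane modulo the reflection in the axis.

On this bundle we use three coordinates: the direction $\theta$, the angular momentum $J$ about the focus, and the position $t$ along the line, measured from its point nearest to the focus. Then
$$K=J(J+2\sin\theta),$$
and the reflection is $(\theta,J,t)\mapsto(-\theta,-J,t)$.

The quotient of a thin annulus $|J|<\varepsilon$ by the reflection is a disc, in which $\{J=0\}$ becomes an arc $I$. At the interior points of $I$ we have $\partial K/\partial J\ne0$. At its ends, $w=(J+i(J+2\sin\theta))^2$ is a coordinate on the disc, and $K=\frac12\operatorname{Im}w$.

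So $K$ is regular along $I$, and $Q$ has a chart $(K,y,t)$ in which the vectors at the focus form the segment $\{K=t=0,\ |y|\le1\}$. The motions along the axis are the two lines $\{K=0,\ y=\pm1\}$, both directed by increasing $t$.

Choose a map $\kappa\colon Q\to Q$, supported in small balls in these charts, that changes only $y$, collapses each such segment to a point, and is injective elsewhere. The maps $c$ and $\kappa$ have the same fibres. Hence $c=\bar c\circ\kappa$ for a homeomorphism $\bar c\colon Q\to N/G$. It preserves $K$ and agrees with $c$ outside the balls, so it is the required equivalence.

The map $\kappa$ pinches the two lines into a cross, and $\bar c$ takes this cross to a crossing of the grid. Therefore $\bar c$ takes the lines themselves to the oriented smoothing of that crossing.

**3. Books with $\iota$ of order $k\ge2$.** By (F), every vertex of height zero has $k$ ascending edges, and $\iota$ rotates them in opposite senses in the two graphs. So the data are of type II, after replacing $\iota$ by its inverse if necessary.

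The transformation $\tau=(\iota,1)$ acts on the book. Its quotient is the book built from $\Gamma_i/\langle\iota\rangle$ and $G'$, to which step 2 applies. Thus $Q/\langle\tau\rangle\cong N'/G'$, and outside the small balls the projection $Q\to N'/G'$ is (3.1).

Near a focus the book consists of $k$ half-planes, glued cyclically along the axis and permuted cyclically by $\tau$. So over each ball the cover is branched exactly along the two arcs of the oriented smoothing.

The fundamental group of the complement of these arcs in the ball is generated by loops on the boundary sphere. The cover over the ball is therefore determined by its restriction to the sphere, and it agrees with (3.2).

Assertion 3.4 is proved.

### 4.5. Proof of Theorem 1.4

By Theorem 1.3 we may assume that $Q$ is a model. For type I we set $\iota=1$. Choose $\varepsilon>0$ smaller than all positive critical values of $f_1$ and $f_2$, and make the replacements (3.2) inside $|K|<\varepsilon$. Put
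$$Q_+=\{K\ge\varepsilon\},\qquad Q_0=\{|K|\le\varepsilon\},\qquad Q_-=\{K\le-\varepsilon\}.$$
Then
$$Q_+=\bigl(\{f_1\ge\varepsilon\}\times\{f_2=-\varepsilon\}\bigr)/G, \tag{4.5}$$
and symmetrically for $Q_-$. All maxima of $K$ lie in $Q_+$, and all minima lie in $Q_-$.

Let $\widehat Q$ be the model with $G$ replaced by $\langle\iota\rangle$. Since $G'$ acts freely on $N'$, the map $\widehat Q\to Q$ is a connected unbranched cover with group $G'$.

The tori adjacent to a saddle circle lie alternately above and below it. So the foliation determines the direction of growth of the integral on all edges of the molecule, up to one common reversal.

**1. The marks.** By (4.5), the level circles of $f_2$ give a Seifert fibration of $Q_+$ whose fibres lie in the leaves. Hence $r=\infty$ on every edge joining two saddle atoms of $Q_+$. The same holds for $Q_-$. A monotone path has at most one atom with $K=0$, so at most two of its edges lie in neither $Q_+$ nor $Q_-$. This proves (1).

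**2. Sol manifolds.** A finite cover of a Sol manifold is a Sol manifold, so we may assume $Q=\widehat Q$. A Sol manifold is aspherical, is not Seifert, and has virtually solvable fundamental group. A Dehn filling of a Seifert manifold is either Seifert or a connected sum of lens spaces and copies of $S^1\times S^2$ [21]. It therefore suffices to show that $Q$ is Seifert, or is such a filling, or has a nonabelian free subgroup in $\pi_1$.

For type I we have $Q=\partial(\Sigma_1\times\Sigma_2)$. If one factor is a disc, $Q$ is a filling of the product of the other factor and a circle. If both are annuli, $Q=T^3$. Otherwise the tori $\partial\Sigma_1\times\partial\Sigma_2$ are incompressible. Then both groups $\pi_1(\Sigma_i)$ inject, and one of them is free and nonabelian.

For type II, consider a torus $C_1\times C_2$ of the zero level in $N'$. Let $n_i$ be the number of branch points on $C_i$. The smoothed grid consists of disjoint monotone staircases, so it is a torus link of class $n_2[C_1]+n_1[C_2]$.

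Hence $Q_0$ is Seifert. Its boundary is incompressible, since each component has at least two boundary tori. At least one of the links is nonempty. The base orbifold of the corresponding component covers an annulus with cone points, so the fundamental group of that component contains a nonabelian free group.

The components of $\{f_i\ge\varepsilon\}$ are permuted transitively by $\langle\iota\rangle$, so they are all copies of one surface $F_i$. The components of $Q_+$ and $Q_-$ are bundles over a circle with fibres $F_1$ and $F_2$, respectively. If both fibres are discs, $Q$ is a filling of $Q_0$. If neither is a disc, all the gluing tori are incompressible, and the free subgroup just found injects into $\pi_1(Q)$.

Suppose finally that $F_1$ is a disc and $F_2$ is not. Then $\Sigma_1'$ is a disc, so $n_1\ge1$ for every torus. Thus $Q_0\cup Q_+$ covers a union of solid tori $D^2\times C_2$ and is branched along closed braids. All meridian discs have the same branching data. Hence $Q_0\cup Q_+$ is a union of bundles over a circle with one and the same connected fibre $F$, and $\partial F$ consists of Seifert fibres of $Q_-$. There are three cases.

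- If $F$ is a disc, $Q$ is a filling of $Q_-$.
- If $F$ is an annulus, the Seifert fibration of $Q_-$ extends to $Q$.
- Otherwise the tori $\partial Q_-$ are incompressible, and the nonabelian free group $\pi_1(F)$ injects into $\pi_1(Q)$.

This proves (2).

**3. The Kovalevskaya foliation.** By [1, 3], the foliation $L_4$ lives on $\mathbb RP^3$, and its molecule without marks is
$$\begin{matrix}A-A^*&&&&A\\&\diagdown&&\diagup&\\&&C_2&&\\&\diagup&&\diagdown&\\A-A^*&&&&A\end{matrix}$$
The atom $C_2$ has two critical circles. The atom $A^*$ has one, and its separatrix diagram is nonorientable.

We use Smith's inequality [22]: the total mod $2$ Betti number of the fixed set of an involution is at most that of the manifold. So a nontrivial orientation-preserving involution fixes at most one circle in $S^3$ and at most two in $\mathbb RP^3$.

Suppose that $L_4$ is a model. Then $b_1(\widehat Q)=0$. The quotient $N'=\partial(\Sigma_1'\times\Sigma_2')$ of $\widehat Q$ also has $b_1=0$. Since $\pi_1(N')$ maps onto $\pi_1(\Sigma_1'\times\Sigma_2')$, both $\Sigma_i'$ are discs. The zero level in $N'$ is therefore one torus. In type II the cover is totally ramified along a nonempty link in this torus. So in both types the zero level in $Q$ is a single leaf.

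The molecule contains two monotone paths from a minimum to a maximum that have only the atom $C_2$ in common. Each of them meets the zero level. Hence the zero level is the singular leaf of $C_2$. The model is then of type II with $k=2$, and the involution $\tau$ fixes both critical circles of $C_2$.

The preimages of these circles in $\widehat Q$ are also fixed by $\tau$, so $\widehat Q\ne S^3$. Thus $\widehat Q=Q$ and $G=\langle\iota\rangle$.

An atom $A^*$ lies in $Q_+$ or in $Q_-$, say in $Q_+$. By (4.5), its critical circle is the image of $\{v\}\times C$, where $v$ is a saddle of $f_1$. If $\iota v\ne v$, a neighbourhood of this circle is a direct product and the separatrix diagram is orientable. Hence $\iota v=v$, and $\tau$ fixes this circle too. We have found three fixed circles in $\mathbb RP^3$, which is impossible. This proves (3).

Theorem 1.4 is proved.

## References

1. V. A. Kibkalo, *Topological classification of Liouville foliations for the Kovalevskaya integrable case on the Lie algebra so(4)*, Sb. Math. 210:5 (2019); arXiv:1901.09261.
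2. A. V. Bolsinov, A. T. Fomenko, *Integrable Hamiltonian Systems: Geometry, Topology, Classification*, Chapman & Hall/CRC, 2004.
3. A. V. Bolsinov, P. H. Richter, A. T. Fomenko, *The method of loop molecules and the topology of the Kovalevskaya top*, Sb. Math. 191:2 (2000), 151–188.
4. A. T. Fomenko, V. V. Vedyushkina, *Billiards and integrability in geometry and physics. New scope and new potential*, Moscow Univ. Math. Bull. 74:3 (2019).
5. V. A. Kibkalo, A. T. Fomenko, I. S. Kharcheva, *Realizing integrable Hamiltonian systems by means of billiard books*, Trans. Moscow Math. Soc. 82 (2021), 37–64; arXiv:2012.05337.
6. A. T. Fomenko, V. V. Vedyushkina, *Billiards and integrable systems*, Russian Math. Surveys 78:5 (2023), 881–954.
7. V. V. Vedyushkina, I. S. Kharcheva, *Billiard books model all three-dimensional bifurcations of integrable Hamiltonian systems*, Sb. Math. 209:12 (2018), 1690–1727.
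8. V. V. Vedyushkina, I. S. Kharcheva, *Billiard books realize all bases of Liouville foliations of integrable Hamiltonian systems*, Sb. Math. 212:8 (2021).
9. V. V. Vedyushkina, *Topological type of isoenergy surfaces of billiard books*, Sb. Math. 212:12 (2021), 1660–1674.
10. V. V. Vedyushkina, A. T. Fomenko, *Topological obstacles to the realizability of integrable Hamiltonian systems by billiards*, Dokl. Math. 100:2 (2019).
11. I. S. Kharcheva, *Isoenergetic manifolds of integrable billiard books*, Moscow Univ. Math. Bull. 75:4 (2020).
12. H. Geiges, J. Hedicke, M. Sağlam, *Bott-integrable Reeb flows on 3-manifolds*, J. London Math. Soc. 109 (2024); arXiv:2302.07701.
13. J. B. Etnyre, K. Honda, *On the nonexistence of tight contact structures*, Ann. of Math. 153 (2001), 749–766.
14. V. Colin, *Chirurgies d'indice un et isotopies de sphères dans les variétés de contact tendues*, C. R. Acad. Sci. Paris 324 (1997), 659–663.
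15. K. Niederkrüger, F. Pasquotto, *Resolution of symplectic cyclic orbifold singularities*, J. Symplectic Geom. 7 (2009), 337–355.
16. H. Geiges, *An Introduction to Contact Topology*, Cambridge Univ. Press, 2008.
17. N. T. Zung, *Symplectic topology of integrable Hamiltonian systems, I: Arnold–Liouville with singularities*, Compositio Math. 101 (1996), 179–215.
18. A. A. Oshemkov, *Classification of hyperbolic singularities of rank zero of integrable Hamiltonian systems*, Sb. Math. 201:8 (2010).
19. H. Hofer, E. Zehnder, *Symplectic Invariants and Hamiltonian Dynamics*, Birkhäuser, 1994.
20. J. Milnor, *On the 3-dimensional Brieskorn manifolds M(p,q,r)*, in: Knots, Groups, and 3-Manifolds, Ann. of Math. Studies 84, 1975, 175–225.
21. W. Heil, *Elementary surgery on Seifert fiber spaces*, Yokohama Math. J. 22 (1974), 135–139.
22. G. E. Bredon, *Introduction to Compact Transformation Groups*, Academic Press, 1972, Ch. III.
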